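\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{assum}[thm]{Assumption}
\newtheorem{rem}[thm]{Remark}
\newtheorem{eg}[thm]{Example}
\def\dbE{\mathbb{E}}\def\dbP{\mathbb{P}}\def\dbR{\mathbb{R}}\def\dbS{\mathbb{S}}
\def\cA{\mathcal{A}}\def\cD{\mathcal{D}}\def\cL{\mathcal{L}}\def\cP{\mathcal{P}}
\def\cS{\mathcal{S}}\def\cT{\mathcal{T}}\def\cU{\mathcal{U}}\def\cZ{\mathcal{Z}}
\def\a{\alpha}\def\g{\gamma}\def\d{\delta}\def\e{\varepsilon}\def\f{\varphi}
\def\k{\kappa}\def\l{\lambda}\def\o{\omega}\def\si{\sigma}\def\t{\tau}\def\th{\theta}
\def\L{\Lambda}\def\O{\Omega}\def\pa{\partial}\def\1{\mathbf{1}}
\def\ch{\mathrm{H}}\def\ul{\underline}\def\ol{\overline}

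\title{\bf Obstacle problems for fully nonlinear path-dependent PDEs with data discontinuous in the path}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study obstacle problems for fully nonlinear path-dependent PDEs whose data are not continuous in the path. The generator may be degenerate and nonconvex, and the volatility may depend on the path. We prove comparison when the driver is only right continuous, uniformly in the controls, with no regularity in the past of the path. For right continuous sub- and supersolutions the obstacles can be arbitrary. We also prove existence and uniqueness for quasi-continuous data, and identify the solution with the value functional of the second order reflected BSDE. Two counterexamples show that the uniformity in the controls cannot be removed, and that quasi-continuity cannot be weakened to quasi-semicontinuity.
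\end{abstract}

\section{Introduction}

Reflected BSDEs were introduced by El Karoui et al.\ \cite{EKKPQ}, who related them to semilinear obstacle problems. Their second order version is due to Matoussi, Possama\"i and Zhou \cite{MPZ}. Outside the Markovian setting, the corresponding equations are path-dependent PDEs (PPDEs), for which viscosity solutions were defined in \cite{EKTZ,ETZ1,ETZ2}.

Ekren \cite{E} extended this theory to obstacle problems. His standing assumption \cite[Assumption 2.10]{E} allows a volatility $\si$ which is Lipschitz in the path and a driver $F$ which is right continuous. His comparison theorem \cite[Theorem 7.2]{E} needs an additional hypothesis \cite[Assumption 2.11]{E}: $\si$ does not depend on $(t,\o)$, and $F$ has a modulus of continuity in $(t,\o)$ common to all controls. The generator is also convex and nondegenerate in the Hessian, and the obstacle and the terminal value are uniformly continuous.

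For equations without obstacle, several of these restrictions have since been lifted. Degenerate equations are treated by Ren, Touzi and Zhang \cite{RTZ2} under continuity for an $L^p$ metric, and in \cite{EZ,RR} with modified notions of solution. For Crandall--Lions solutions, Zhou \cite{Z} and Cosso et al.\ \cite{CGRR} treat Bellman equations with path-dependent volatility, and Tang and Zhou \cite{TZ} treat nonconvex equations under a structure condition in the uniform norm. All these results assume that the data are continuous in the path. In the semilinear case, where the test measures are dominated, no modulus of continuity of the driver is needed \cite{RTZ1}.

Our objective is to remove the continuity of the data in the fully nonlinear case, keeping the definition of viscosity solution of \cite{E}. We allow two obstacles and possibly degenerate generators of Isaacs type. There are three results.

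First, comparison holds when $F$ is right continuous uniformly in the controls (Theorem \ref{thm-comp}). Right continuity only compares a path with its own extensions, so it puts no restriction on the dependence of $F$ on the past. In the classes of solutions of \cite{E}, the obstacle can be any function. The theorem also applies to solutions which jump, such as prices of knock-out options. In this generality we prove uniqueness, but not existence.

Second, there is a unique solution when the driver, the obstacles and the terminal value are quasi-continuous (Theorem \ref{thm-exist}). Such data may depend on the quadratic variation and on stochastic integrals. In the Bellman case with a uniformly continuous driver, the solution is the value functional of \cite{E} (Corollary \ref{cor-value}).

Third, the two natural strengthenings of these statements are false. The comparison theorem of \cite{E} fails under its standing assumption alone (Theorem \ref{thm-A}). Thus the uniformity in the controls, which is the only part of \cite[Assumption 2.11]{E} that we keep, is needed. Uniqueness in Theorem \ref{thm-exist} fails for obstacles which are only quasi-semicontinuous, even for the heat operator (Theorem \ref{thm-B}).

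The proofs rest on the fact that subtracting a supermartingale for the nonlinear expectation preserves subsolutions. This confines the analysis to compact sets on which the data are regular. The ordering principle of Brezis and Browder \cite{BB} then localizes comparison to the immediate future of one path, where a discontinuous driver is almost constant. A convex change of variable, of the kind used for quadratic BSDEs \cite{K}, absorbs the remaining error for large gradients. Two ideas in the doubling of variables come from Zhou \cite{Z}: a penalty equivalent to the uniform norm, and a reduction to the finite-dimensional Crandall--Ishii lemma. Our penalty is a variant which locally depends only on the current position. Existence follows the Perron method of Ishii \cite{I}, which was used for PPDEs in \cite{R,TZ}.

The paper is organized as follows. Section 2 contains the notations and assumptions, and Section 3 the definition of viscosity solutions. Section 4 proves a partial comparison result and Section 5 a stability result. Comparison is proved in Section 6 and existence in Section 7. The counterexamples are in the appendices.

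\section{Notations}

Fix $T>0$ and $d\ge1$. Let $\O:=\{\o\in C([0,T],\dbR^d):\o_0=0\}$ and $\|\o\|_t:=\sup_{s\le t}|\o_s|$. The set $\L$ of stopped paths $\th=(t,\o_{\cdot\wedge t})$ carries the metric
$$d_\infty(\th,\th'):=|t-t'|+\|\o_{\cdot\wedge t}-\o'_{\cdot\wedge t'}\|_T .$$
We write $\th=(t,\o)$, $\th'=(t',\o')$, and so on. We denote by $\dbS^d$ the symmetric matrices, by $\si^*$ the transpose, and set $a:\g:={\rm tr}(a\g)$. Matrices carry the Euclidean norm. We abbreviate upper and lower semicontinuous by usc and lsc. The semicontinuous envelopes of a function $w$ are $w^*$ and $w_*$.

\subsection{Shifted spaces}

Let $\O^t$ be the space of continuous paths on $[t,T]$ starting from $0$, $B^t$ its canonical process, and $\cT^t$ the set of its stopping times. For a function $X$ on $\L$, put $X^\th_s:=X(s,\o\otimes_tB^t)$, where $\otimes_t$ is concatenation at time $t$. Let
$$\ch_r:=\inf\{s\ge t:|B^t_s|=r\}\wedge(t+r)\wedge T.$$

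We write $\th\preceq\th'$ if $t\le t'$ and $\o'=\o$ on $[0,t]$, and we set
$$\L_\th:=\{\th':\th\preceq\th'\},\qquad \L_\th(r):=\{\th'\in\L_\th:d_\infty(\th,\th')\le r\}.$$
The sets $\L_\th(r)$, $r>0$, are the \emph{right neighborhoods} of $\th$. Right continuity, right semicontinuity and right local extrema refer to these neighborhoods. The relation $\preceq$ is closed, and $\th$ is the only point of $\L_\th$ with time $t$. Hence, for $\th'_n$ in a compact set,
\begin{equation}\label{shrink}
\th_n\to\th,\quad\th_n\preceq\th_n',\quad t_n'\to t\qquad\Longrightarrow\qquad\th_n'\to\th .
\end{equation}

A \emph{chain} $\th_j\uparrow\th$ is a sequence $\th_1\preceq\th_2\preceq\cdots$ which converges to $\th$. A function $X$ is \emph{left usc} along this chain if $\limsup X(\th_j)\le X(\th)$, and left usc if this holds along all chains. This is a property of the maps $t\mapsto X(t,\o)$ only. We use the ordering principle of \cite{BB} in the following form.

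\begin{lem}\label{lem-order}
Let $D\subset\L$ be closed, $X:D\to[-\infty,\infty)$ bounded from above, and $X(\th_0)>-\infty$. Assume that $\{X\ge X(\th_0)\}$ is relatively compact and that $X$ is left usc along the chains in this set. Then there is $\bar\th\in D\cap\L_{\th_0}$ such that $X(\bar\th)\ge X(\th_0)$ and $X\le X(\bar\th)$ on $D\cap\L_{\bar\th}$.
\end{lem}
\begin{proof}
Let $s_j:=\sup_{D\cap\L_{\th_j}}X$, and choose $\th_{j+1}\in D\cap\L_{\th_j}$ with $X(\th_{j+1})\ge X(\th_j)\vee(s_j-2^{-j})$. A subsequence converges to some $\bar\th\in D$. Then $\th_j\preceq\bar\th$ for all $j$, so $\th_j\uparrow\bar\th$. Therefore $X(\bar\th)\ge\lim X(\th_j)\ge\lim s_j\ge\sup_{D\cap\L_{\bar\th}}X$.
\end{proof}

\subsection{Nonlinear expectation}

Fix $L>0$ and $c\ge0$, and let
$$\Theta:=\{(\beta,a)\in\dbR^d\times\dbS^d:\ |\beta|\le L,\ a\ge cI,\ {\rm tr}\,a\le2L\}.$$
Let $\cP^t$ be the set of laws on $\O^t$ under which $B^t$ is a semimartingale whose characteristics have densities in $\Theta$. For $c=0$ this is the class $\cP^t_L$ of \cite{E}. The choice $c>0$ is an option for nondegenerate equations. As $\Theta$ is convex and compact, these classes are weakly compact and stable under conditioning and pasting. These are the properties (P1)--(P3) of \cite{ETZ0}.

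A Borel function $Z:\L\to(-\infty,\infty]$ which is bounded from below is a \emph{supermartingale} if $\dbE^\dbP[Z^\th_\t]\le Z(\th)$ for all $\th\in\L$, $\dbP\in\cP^t$ and $\t\in\cT^t$. Let $\cZ$ be the convex cone of bounded continuous supermartingales, and let
$$\cS[X](\th):=\sup_{\dbP\in\cP^t}\sup_{\t\in\cT^t}\dbE^\dbP[X^\th_\t].$$

\begin{thm}[{\cite[Lemmas 4.1, 4.2 and Theorem 4.3]{ETZ0}}]\label{thm-snell}
If $X$ is bounded and uniformly continuous on $\L$, then $\cS[X]\in\cZ$.
\end{thm}

The next definition is the quasi-continuity of \cite{DHP}, required from every starting point.

\begin{defn}
For a closed set $K\subset\L$, let
$$e_\th(K):=\sup_{\dbP\in\cP^t}\dbP\big[(s,\o\otimes_tB^t)\notin K\mbox{ for some }s\in[t,T]\big].$$
A \emph{nest at $\th$} is an increasing sequence of closed sets $K_n$ with $e_\th(K_n)\to0$. A function is \emph{quasi-continuous} if at every $\th$ there is a nest such that its restriction to each $K_n$ is continuous.
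\end{defn}

The termwise intersection of two nests at $\th$ is a nest at $\th$.

\begin{eg}\label{eg-qc}
(i) Let $f:\L\to\dbR^d$ be Lipschitz, $s_i:=iT2^{-n}$, and
$$I^n(\th):=\sum_if(s_i,\o)\cdot(\o_{s_{i+1}\wedge t}-\o_{s_i\wedge t}),\qquad I:=\limsup_nI^n .$$
Fix $\th$ and put $J^n:=I^n-I^n(\th)$. By Doob's inequality, $\dbE^\dbP[\sup_s|(J^{n+1}-J^n)^\th_s|^2]\le C_\th2^{-n}$ for all $\dbP\in\cP^t$. Let $K_m$ be the set of $\th'\in\L_\th$ such that $|J^{n+1}-J^n|\le2^{-n/4}$ between $\th$ and $\th'$ for all $n\ge m$. These sets form a nest, and $J^n$ converges uniformly on each of them. So every bounded continuous function of $(\th,I(\th))\in\L\times[-\infty,\infty]$ is quasi-continuous. This includes functions of the quadratic variation $|\o_t|^2-2\int_0^t\o\cdot d\o$.

(ii) Let $d=1$, $c>0$, and let $f$ be bounded, continuous and zero on $\{\o_t=1\}$. Then $f(\th)\1_{\{\max_{s\le t}\o_s<1\}}$ is quasi-continuous. Indeed, a path meets a discontinuity only if it belongs to one of the closed sets $\{\o:\max_{r\le s}\o_r=1\mbox{ and }\o_s\le1-1/i\mbox{ for some }s\}$. From a point which has not reached the barrier, these sets are null for all $\dbP\in\cP^t$. By weak compactness they have open neighborhoods of uniformly small probability.
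\end{eg}

\subsection{The generator and the obstacles}

Let $\a=(k,l)$ range over a product of two nonempty sets. The generator is
\begin{equation}\label{G}
G(\th,y,z,\g):=\inf_l\sup_k\Big[\tfrac12\si\si^*(\th,\a):\g+b(\th,\a)\cdot z+F\big(\th,y,\si^*(\th,\a)z,\a\big)\Big],
\end{equation}
where $\si$, $b$ and $F$ take values in $\dbR^{d\times d}$, $\dbR^d$ and $\dbR$. The obstacles are $h:\L\to[-\infty,\infty)$ and $g:\L\to(-\infty,\infty]$. The terminal value $\xi$ is regarded as a function on $\{t=T\}\subset\L$. The setting of \cite{E} has a single $l$, $b=0$ and $g\equiv\infty$. The following assumption is always in force.

\begin{assum}\label{ass-0}
The quantities $|\si|$, $|b|$ and $|F(\cdot,0,0,\cdot)|$ are bounded by $L_0$, and $F(\th,y,p,\a)$ is $L_0$-Lipschitz in $y$ and in $p$. Moreover $\si\si^*\ge cI$ and $L\ge L_0+L_0^2$.
\end{assum}

It implies that
\begin{equation}\label{dom}
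G(\th,y,z,\g)-G(\th,y',z',\g')\le L_0|y-y'|+\sup_{(\beta,a)\in\Theta}\big[\beta\cdot(z-z')+\tfrac12a:(\g-\g')\big].
\end{equation}
Each main result uses one of the next two assumptions.

\begin{assum}[Right continuous data]\label{ass-R}\

(i) For all $(y,z,\g,p)$, the function $G(\cdot,y,z,\g)$ is right continuous, and $F(\cdot,y,p,\a)$ is right continuous uniformly in $\a$.

(ii) Every $\th$ has a right neighborhood on which, for a constant $C_\th$ and all $\a$,
\begin{equation}\label{lip}
|\si(s,\o',\a)-\si(s,\o'',\a)|+|b(s,\o',\a)-b(s,\o'',\a)|\le C_\th\|\o'-\o''\|_s .
\end{equation}

(iii) The functions $h$ and $-g$ are right usc.
\end{assum}

\begin{assum}[Quasi-continuous data]\label{ass-Q}\

(i) The functions $\si$ and $b$ are continuous on $\L$ uniformly in $\a$, and \eqref{lip} holds on $\L$ with one constant.

(ii) We have $h\le g$ and $h(T,\cdot)\le\xi\le g(T,\cdot)$. The functions $\xi,h,g$ are bounded by $L_0$, except that $h\equiv-\infty$ and $g\equiv\infty$ are allowed.

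(iii) At every $\th$ there is a nest on each member of which $h$, $g$ and $\xi$ are continuous and, for all $(y,p)$, $F(\cdot,y,p,\a)$ is continuous uniformly in $\a$.
\end{assum}

\section{Viscosity solutions to path-dependent PDEs}

\subsection{The PPDE}

Let $\L^t$ be the set of stopped paths of $\O^t$. As in \cite{E}, $C^{1,2}_b(\L^t)$ consists of the bounded continuous $\f$ with bounded continuous derivatives $\pa_t\f,\pa_\o\f,\pa_{\o\o}\f$ for which It\^o's formula holds under all laws with bounded characteristics. We call \emph{smooth} the functions $\f(t,\o_t)$ with $\f\in C_b^\infty([0,T]\times\dbR^d)$, and we identify them with their shifts. Put
$$\cL^y\f(\th):=-\pa_t\f-G(\th,y,\pa_\o\f,\pa_{\o\o}\f),$$
with the derivatives taken at $\th$. The obstacle problem is
\begin{equation}\label{PPDE}
\max\big\{\min\{\cL^uu,\ u-h\},\ u-g\big\}=0\qquad\mbox{on }\{t<T\}.
\end{equation}

We call $u:\L\to\dbR$ \emph{measurable} if every $u^\th_\t$ is measurable for the completion of every $\dbP\in\cP^t$. Borel functions and quasi-continuous functions are measurable. Let $\ul\cA u(\th)$ be the set of $\f\in C^{1,2}_b(\L^t)$ such that $\f(t,0)=u(\th)$ and, for some $r>0$,
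$$\dbE^\dbP\big[(u^\th-\f)_{\t\wedge\ch_r}\big]\le0\qquad\mbox{for all }\dbP\in\cP^t,\ \t\in\cT^t .$$
The set $\ol\cA u(\th)$ is defined by the reverse inequality.

\begin{defn}\label{def-visc}
(i) A measurable $u$ which is bounded from above is a \emph{viscosity subsolution} of \eqref{PPDE} if $u\le g$, and $\cL^{u(\th)}\f(\th)\le0$ whenever $t<T$, $u(\th)>h(\th)$ and $\f\in\ul\cA u(\th)$.

(ii) A measurable $v$ which is bounded from below is a \emph{viscosity supersolution} if $v\ge h$, and $\cL^{v(\th)}\f(\th)\ge0$ whenever $t<T$, $v(\th)<g(\th)$ and $\f\in\ol\cA v(\th)$.

(iii) A \emph{viscosity solution} is a function which is both.
\end{defn}

For $c=0$ and $g\equiv\infty$ these are the $L$-sub- and supersolutions of \cite[Definition 4.1]{E}, without the regularity required there. The properties are preserved when $L$ increases or $c$ decreases, so the lower bound on $L$ is no restriction for comparison.

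Changing $u$ into $-u$ exchanges sub- and supersolutions, and exchanges $\inf$ and $\sup$ in \eqref{G}. The order of these operations plays no role below. We therefore state most auxiliary results for subsolutions only.

We use two classes of solutions, one for each of Assumptions \ref{ass-R} and \ref{ass-Q}.

\begin{defn}
(i) $u\in\ul\cU_{loc}$ if every $\th$ has a right neighborhood on which the restriction of $u$ is usc, and $u$ is left usc along every chain with $\inf_j(u-h)(\th_j)>0$. We write $v\in\ol\cU_{loc}$ if $-v$ has these properties with $-g$ in place of $h$.

(ii) $u\in\ul\cU_q$ if at every $\th$ there is a nest on each member of which $u$ is left usc. We write $v\in\ol\cU_q$ if $-v\in\ul\cU_q$.
\end{defn}

\begin{rem}\label{rem-class}
The class $\ul\cU$ of \cite{E} consists of the right continuous $u$, bounded from above, such that $u(\th)-u(\th')\le\rho(d_\infty(\th,\th'))$ for $t\le t'$ and some modulus $\rho$. Such a function is usc on $\L$. Indeed, if $\th_n\to\th$, the inequality applies directly when $t_n\le t$. When $t_n>t$, it gives $u(\th_n)\le u(t_n,\o_{\cdot\wedge t})+o(1)$, and right continuity concludes. Hence $\ul\cU\subset\ul\cU_{loc}\cap\ul\cU_q$. The same holds for $\ol\cU:=-\ul\cU$.
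\end{rem}

\subsection{Gauges}

\begin{defn}
A \emph{gauge} is a function $N=e^{-L_0t}N^0:\L\to[0,\infty]$ such that $N^0$ is the limit of an increasing sequence of nonnegative elements of $\cZ$, and all sets $\{N\le n\}$ are compact.
\end{defn}

Both $N^0$ and $N$ are lsc supermartingales. A positive multiple of a gauge is a gauge.

\begin{lem}\label{lem-gauge}
(i) Let $C\subset\L$ be compact, and let $K_n$ be increasing closed sets with $\sup_{\th\in C}e_\th(K_n)\to0$. There is a gauge which is bounded on $C$ and has each of its sublevel sets inside some $K_n$.

(ii) If $N$ is a gauge and $N(\th)<\infty$, then the sets $\{N\le n\}$ form a nest at $\th$.
\end{lem}
\begin{proof}
(i) The extensions of points of $C$ by paths of $\frac13$-H\"older norm at most $n$ form a compact set $K'_n$. Kolmogorov's criterion gives $\sup_{\th\in C}e_\th(K_n')\to0$. After intersecting and passing to a subsequence, we may assume that $K_n$ is compact and that $e_\th(K_n)\le2^{-n}$ on $C$. Put
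$$Z_m:=\sum_{n\le m}\cS\big[1\wedge m\,d_\infty(\cdot,K_n)\big],\qquad N^0:=\lim_mZ_m .$$
By Theorem \ref{thm-snell}, $Z_m\in\cZ$. Moreover $N^0\le1$ on $C$, and $N^0\ge n$ outside $K_n$.

(ii) Stop at the first point of a finite time grid at which $N^\th>n$. Such a point exists with probability at most $N(\th)/n$. Since $N$ is lsc, refining the grid gives $e_\th(\{N\le n\})\le N(\th)/n$.
\end{proof}

Gauges turn tangency in mean into pointwise tangency. Let $w:\L\to[-\infty,\infty)$, $t<T$ and $w(\th)>-\infty$. We say that $w$ has \emph{property (T) at $\th$} if
$$\cL^{w(\th)}\f(\th)\le0$$
whenever $\f$ is smooth, $Z\in\cZ$, and $w-\f-Z$ has a right local maximum at $\th$.

A \emph{pointwise subsolution} is a function $w\le g$, bounded from above, which has property (T) wherever $t<T$ and $w>h$. \emph{Pointwise supersolutions} take values in $(-\infty,\infty]$ and are defined symmetrically, using right local minima of $w-\f+Z$.

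\begin{lem}\label{lem-sub}
Let $t<T$, and let $N$ be a gauge with $N(\th)<\infty$.

(i) Let $u$ be measurable and bounded from above. If $\cL^{u(\th)}\f(\th)\le0$ for all smooth $\f\in\ul\cA u(\th)$, then $u-N$ has property (T) at $\th$.

(ii) If $w$ has property (T) at $\th$ and $0\le Z^0\in\cZ$, then so does $w-e^{-L_0t}Z^0$.

\noindent In particular, if $u$ is a viscosity subsolution, then $u-N$ is a pointwise subsolution.
\end{lem}
\begin{proof}
(i) Let $u-N-\f-Z$ have a right local maximum at $\th$. For $\e>0$ put
$$\ell(s):=(e^{-L_0s}-e^{-L_0t})(N^0(\th)-\e).$$
Since $N^0$ is lsc, $N\le\ell+e^{-L_0t}N^0$ on a right neighborhood of $\th$, with equality at $\th$. Here $t$ is the fixed time of $\th$. So $u-(\f+\ell)-(Z+e^{-L_0t}N^0)$ has a right local maximum at $\th$. The last bracket is a supermartingale. Taking expectations shows that $\f+\ell$, up to a constant, belongs to $\ul\cA u(\th)$. Letting $\e\to0$ gives $\cL^{u(\th)}\f(\th)+L_0N(\th)\le0$. We conclude by the Lipschitz continuity of $G$ in $y$.

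(ii) Repeat the argument with $Z^0$ in place of $N^0$, and use (T) instead of taking expectations.
\end{proof}

\subsection{Consistency}

\begin{lem}\label{lem-cons}
Let $\psi=\f-Z$ with $\f$ smooth and $Z\in\cZ$, and let $N$ be a gauge. If $t<T$, $N(\th)<\infty$ and $\cL^{\psi(\th)}\f(\th)\le0$, then $\psi-N$ has property (T) at $\th$.
\end{lem}
\begin{proof}
Let $\f'\in\ul\cA\psi(\th)$ be smooth, and put $f:=\f-\f'$. For small $r$ and all $\dbP\in\cP^t$,
$$\dbE^\dbP[f^\th_{\ch_r}]\le\dbE^\dbP[Z^\th_{\ch_r}]\le Z(\th)=f(\th).$$
Using laws with constant characteristics, we get $\pa_tf+\beta\cdot\pa_\o f+\frac12a:\pa_{\o\o}f\le0$ at $\th$ for all $(\beta,a)\in\Theta$. By \eqref{dom}, $\cL^{\psi(\th)}\f'(\th)\le\cL^{\psi(\th)}\f(\th)\le0$. Now apply Lemma \ref{lem-sub}(i).
\end{proof}

\section{Partial comparison}

We first compare pointwise sub- and supersolutions with relatively compact level sets. We need the parabolic Crandall--Ishii lemma, which we state with time reversed.

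\begin{thm}[{\cite[Theorem 8.3]{CIL}}]\label{thm-CI}
Let $\tilde U$ be usc and $\tilde V$ lsc, both real valued on $\dbR\times\dbR^d$, and let $\Phi$ be of class $C^\infty$. Assume that $\tilde U(s,x)-\tilde V(s,x')-\Phi(s,x,x')$ has a local maximum at $(\hat s,\hat x,\hat x')$. Assume also that, near $(\hat s,\hat x)$ and $(\hat s,\hat x')$, the time components of the parabolic superjets of $\tilde U$ and $-\tilde V$ are bounded from below whenever the values and the other components are bounded.

Then for each $\e>0$ there are $(q,D_x\Phi,\g)$ in the closed superjet of $\tilde U$ at $(\hat s,\hat x)$ and $(q',-D_{x'}\Phi,\g')$ in the closed subjet of $\tilde V$ at $(\hat s,\hat x')$ such that
$$q-q'=\pa_s\Phi,\qquad{\rm diag}(\g,-\g')\le D^2\Phi+\e(D^2\Phi)^2,$$
where $D^2\Phi$ is the Hessian in $(x,x')$ and all derivatives are taken at $(\hat s,\hat x,\hat x')$.
\end{thm}

\begin{prop}\label{prop-partial}
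Let $U$ be a pointwise subsolution and $V$ a pointwise supersolution, with $U\le V$ on $\{t=T\}$. Assume the following.

(a) For each $n$, the set $\{U\ge-n\}\cup\{V\le n\}$ lies in a compact set on which the restrictions of the data satisfy Assumption \ref{ass-R}.

(b) Every point has a right neighborhood on which $U$ and $-V$ are usc.

(c) $U$ and $-V$ are left usc along every chain with $\inf_j(U-V)(\th_j)>0$.

\noindent Then $U\le V$ on $\L$.
\end{prop}
\begin{proof}
Suppose that $m_0:=(U-V)(\th_0)>0$. Let $M>0$ bound $U$ and $-V$ from above, and let $K$ be the compact set of (a) for $n=M+1$.

\medskip\noindent{\it Step 1: Change of variable.}
Put $\l:=L_0+1$ and $\k(y):=y+\mu e^y$, where $\mu>0$ satisfies $\mu e^M\le1\wedge\frac12e^{-\l T}m_0$. We shall reach a contradiction for $\mu$ small in terms of $M,L_0,T,m_0$ only. Define
$$\bar U:=e^{\l t}\k(U),\qquad\bar V:=e^{\l t}V,\qquad X:=\bar U-\bar V .$$
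If $\k(U(\th))>V(\th')$, then both $\th$ and $\th'$ lie in $K$.

Let $\f$ be smooth, $t<T$, and write $(q,z,\g):=e^{-\l t}(\pa_t\f,\pa_\o\f,\pa_{\o\o}\f)(\th)$. Suppose that $\bar U-\f$ has a right local maximum at $\th$, which we may take to be zero, and that $y:=U(\th)>h(\th)$. Property (T), applied to $\k^{-1}(e^{-\l t}\f)$, gives
\begin{equation}\label{jetU}
\l\k(y)\le q+\k'(y)\,G\Big(\th,y,\frac z{\k'(y)},\frac\g{\k'(y)}-\frac{\k''(y)}{\k'(y)^3}zz^*\Big).
\end{equation}
Likewise, if $\bar V-\f$ has a right local minimum at $\th$ and $V(\th)<g(\th)$, then
\begin{equation}\label{jetV}
\l V(\th)\ge q+G(\th,V(\th),z,\g).
\end{equation}

\medskip\noindent{\it Step 2: Localization.}
We have $X(\th_0)\ge m_0$. The set $\{X\ge m_0\}$ lies in $K$, and $U-V\ge\frac12e^{-\l T}m_0$ on it. By (c) and Lemma \ref{lem-order}, there is $\bar\th$ with $X(\bar\th)\ge m_0$ and $X\le X(\bar\th)$ on $\L_{\bar\th}$. Then $\bar t<T$, and we can choose $\bar y$ with
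$$h(\bar\th)\le V(\bar\th)<\bar y<U(\bar\th)\le g(\bar\th).$$
Choose $r\in(0,T-\bar t)$ so small that $U$ and $-V$ are usc on $D:=\L_{\bar\th}(r)$, and that on $D\cap K$ we have \eqref{lip}, $h<\bar y<g$, and
\begin{equation}\label{osc}
|F(\th,y,p,\a)-F(\th',y,p,\a)|\le\mu^2(1+|p|^2)\qquad\mbox{for }|y|\le M\mbox{ and all }p,\a .
\end{equation}
The last condition can be met. For large $|p|$ it follows from the linear growth of $F$. For bounded $(y,p)$ it follows from Assumption \ref{ass-R}(i) at $\bar\th$, applied to a finite net of values $(y,p)$.

\medskip\noindent{\it Step 3: Doubling of variables.}
Fix $\chi\in C^\infty(\dbR^d)$ with $\chi>0$ and $\chi(x)=|x|^2$ for $|x|\ge\frac12$. For $\e>0$ and two points $\th=(s,\o)$, $\th'=(s,\o')$ of $D$ with the same time, set
$$m:=\e\vee\|\o-\o'\|_s,\qquad\Psi(\th,\th'):=m^2\chi\Big(\frac{\o_s-\o'_s}m\Big),$$
$$X_\e(\th,\th'):=\bar U(\th)-\bar V(\th')-(s-\bar t)^2-\e^{-1}\Psi(\th,\th').$$
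The function $\Psi$ is continuous and $\Psi\ge(\min\chi)m^2$. Also $X_\e(\bar\th,\bar\th)=X(\bar\th)-\e\chi(0)$. For small $\e$, the set $\{X_\e\ge m_0/2\}$ is thus a nonempty closed subset of $K^2$. Hence $X_\e$ attains its maximum at a pair $\hat\th=(\hat s,\hat\o)$, $\hat\th'=(\hat s,\hat\o')$. Let $\hat m$ be the corresponding value of $m$.

As $\e\to0$, the quantity $\hat m^2/\e$ is bounded. So every limit point of $(\hat\th,\hat\th')$ has the form $(\th^\circ,\th^\circ)$. Along the corresponding subsequence,
$$X(\bar\th)\le X(\th^\circ)-(t^\circ-\bar t)^2-\limsup\e^{-1}\Psi(\hat\th,\hat\th').$$
Since $X(\th^\circ)\le X(\bar\th)$, we obtain $\th^\circ=\bar\th$. Using semicontinuity again,
\begin{equation}\label{conv}
\hat\th,\hat\th'\to\bar\th,\qquad\hat m^2/\e\to0,\qquad U(\hat\th)\to U(\bar\th),\qquad V(\hat\th')\to V(\bar\th).
\end{equation}
Fix $\e$ so small that $\hat\th,\hat\th'\in\L_{\bar\th}(r/2)$ and $V(\hat\th')<\bar y<U(\hat\th)$.

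\medskip\noindent{\it Step 4: Reduction to finite dimension.}
Let $\hat x:=\hat\o_{\hat s}$, $\hat x':=\hat\o'_{\hat s}$ and $\psi(x):=\hat m^2\chi(x/\hat m)$. We claim that, for small $\rho\in(0,r/2)$,
\begin{equation}\label{markov}
\Psi(\th,\th')=\psi(\o_s-\o'_s)\qquad\mbox{for }\th=(s,\o)\in\L_{\hat\th}(\rho),\ \th'=(s,\o')\in\L_{\hat\th'}(\rho).
\end{equation}
If $|\hat x-\hat x'|<\hat m$, take $2\rho\le\hat m-|\hat x-\hat x'|$, so that $m=\hat m$. If $|\hat x-\hat x'|=\hat m$, take $\rho\le\hat m/6$. Then $|\o_s-\o_s'|\ge2\hat m/3\ge m/2\ge\hat m/2$, and both sides equal $|\o_s-\o'_s|^2$. This proves the claim.

After decreasing $\rho$, choose $\eta>0$ such that, for $s\in[\hat s,\hat s+\rho]$,
$$\bar U(\hat\th)-\eta>e^{\l s}\k(\bar y),\qquad\bar V(\hat\th')+\eta<e^{\l s}\bar y .$$
With $\sup\emptyset=-\infty$ and $\inf\emptyset=\infty$, define on $\dbR\times\dbR^d$
\begin{align*}
\tilde U(s,x)&:=(\bar U(\hat\th)-\eta)\vee\sup\{\bar U(s,\o):(s,\o)\in\L_{\hat\th}(\rho),\ \o_s=x\},\\
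\tilde V(s,x)&:=(\bar V(\hat\th')+\eta)\wedge\inf\{\bar V(s,\o):(s,\o)\in\L_{\hat\th'}(\rho),\ \o_s=x\}.
\end{align*}
The set $\L_{\hat\th}(\rho)\cap\{\bar U\ge\bar U(\hat\th)-\eta\}$ is a compact subset of $D\cap K$, on which $U>\bar y>h$. Hence $\tilde U$ is usc, and the supremum is attained wherever $\tilde U>\bar U(\hat\th)-\eta$. Also $\tilde U(\hat s,\hat x)=\bar U(\hat\th)$. The symmetric statements hold for $\tilde V$.

Let $\Phi(s,x,x'):=(s-\bar t)^2+\e^{-1}\psi(x-x')$. Then $\tilde U-\tilde V-\Phi$ has a local maximum at $(\hat s,\hat x,\hat x')$. Where neither truncation is active, this follows from \eqref{markov}. Where one is active, it causes a loss $\eta$, while by semicontinuity the other terms gain less than $\eta$ near that point.

Consider a superjet of $\tilde U$ at $(s,x)$, with $s$ close to $\hat s$. If the truncation is active, then $(s,x)$ is a minimum of $\tilde U$, and the time component of the jet is zero. Otherwise the supremum is attained at some $\th\in K$, which is close to $\hat\th$ by \eqref{shrink}. So $\L_{\hat\th}(\rho)$ contains a right neighborhood of $\th$. After an arbitrarily small increase of its time and Hessian components, the jet defines a paraboloid which touches $\bar U$ from above on a right neighborhood of $\th$. Thus \eqref{jetU} holds at $\th$ for the jet multiplied by $e^{-\l s}$. This gives the lower bound required in Theorem \ref{thm-CI}.

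For an element of the closed superjet at $(\hat s,\hat x)$, the truncation is inactive along the approximating sequence. The associated points $\th$ converge to $\hat\th$ within $\L_{\hat\th}\cap K$, and $U(\th)\to U(\hat\th)$. Since $G$ is right continuous on $K$ and Lipschitz in $(y,z,\g)$, inequality \eqref{jetU} passes to the limit. The same reasoning applies to $\tilde V$.

Apply Theorem \ref{thm-CI} and multiply the jets by $e^{-\l\hat s}$. We obtain $(q,z,\g)$ satisfying \eqref{jetU} at $\hat\th$ and $(q',z,\g')$ satisfying \eqref{jetV} at $\hat\th'$. Since $|D\psi(\hat x-\hat x')|\le C\hat m$ and $|D^2\psi|\le C$, with $C$ independent of $\e$, they satisfy
\begin{equation}\label{matrix}
|q-q'|\le2(\hat s-\bar t),\qquad|z|\le\frac{C\hat m}\e,\qquad
\begin{pmatrix}\g&0\\0&-\g'\end{pmatrix}\le\frac C\e\begin{pmatrix}I&-I\\-I&I\end{pmatrix}.
\end{equation}

\medskip\noindent{\it Step 5: Conclusion.}
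Write $\si,b$ and $\si',b'$ for the coefficients at $(\hat\th,\a)$ and $(\hat\th',\a)$. By \eqref{lip} and \eqref{matrix}, uniformly in $\a$,
$$\si\si^*:\g-\si'\si'^*:\g'\le C\hat m^2/\e,\qquad|(b-b')\cdot z|+|(\si-\si')^*z|\le C\hat m^2/\e .$$
Put $y:=U(\hat\th)$ and $y':=V(\hat\th')$, so that $-M\le y'<y\le M$. Subtract \eqref{jetV} from \eqref{jetU} and write $p$ for $\si^*z$. By \eqref{conv}, as $\e\to0$,
$$\l(\k(y)-y')\le o(1)+\sup_{p,\a}\Big[-\frac{\k''(y)}{2\k'(y)^2}|p|^2+\k'(y)F\Big(\hat\th,y,\frac p{\k'(y)},\a\Big)-F(\hat\th',y',p,\a)\Big].$$
We have $1\le\k'(y)\le1+\mu e^M\le2$ and $\k''(y)\ge\mu e^{-M}$. By Assumption \ref{ass-0} and \eqref{osc}, the bracket is at most
$$-\tfrac18e^{-M}\mu|p|^2+C_0\mu(1+|p|)+\mu^2(1+|p|^2)+L_0(y-y'),$$
where $C_0$ depends only on $M$ and $L_0$. For $\mu\le e^{-M}/16$ this is at most $C_1\mu+L_0(\k(y)-y')$, where $C_1$ also depends only on $M$ and $L_0$. Letting $\e\to0$ yields
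$$e^{-\l T}m_0\le\k(U(\bar\th))-V(\bar\th)\le C_1\mu,$$
which is false for small $\mu$.
\end{proof}

\section{Stability}

In this section Assumption \ref{ass-Q} holds. A compact set is \emph{regular} if the data have on it the continuity of Assumption \ref{ass-Q}(iii). Closed subsets and finite unions of regular sets are regular, and $G$ is continuous in $\th$ on a regular set. A gauge is \emph{regular} if its sublevel sets are. By Lemma \ref{lem-gauge}, for every $\th$ some regular gauge is finite at $\th$.

Let $\ul\cD$ be the set of pointwise subsolutions $w$ such that $w(T,\cdot)\le\xi$ and the sets $\{w\ge y\}$, $y\in\dbR$, are regular. Such functions are usc. Define $\ol\cD$ symmetrically. Proposition \ref{prop-partial} gives
\begin{equation}\label{DD}
w\le w'\qquad\mbox{for all }w\in\ul\cD,\ w'\in\ol\cD .
\end{equation}

\begin{prop}\label{prop-stab}
(i) Let $W$ be a nonempty family of left usc pointwise subsolutions, uniformly bounded from above, with terminal values at most $\xi$. Assume that for each $y$ the union of their superlevel sets at level $y$ lies in a regular set. Then $(\sup W)^*\in\ul\cD$.

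(ii) The limit of a decreasing sequence in $\ul\cD$ belongs to $\ul\cD$.

(iii) If $w\in\ul\cD$ and $N$ is a gauge, then $w-N\in\ul\cD$.
\end{prop}
\begin{proof}
Part (iii) follows from (ii) and Lemma \ref{lem-sub}(ii). Let $w$ be the function defined in (i) or (ii). It is usc, its superlevel sets are regular, and $w\le g$ because $g$ is continuous on regular sets.

Let $w(\th)>-\infty$. In both cases there are members $w_n$ of the family and points $\th_n\to\th$ such that
\begin{equation}\label{half}
w_n(\th_n)\to w(\th),\qquad\limsup w_n(\th_n')\le w(\th')\quad\mbox{whenever }\th_n'\to\th',
\end{equation}
and the same holds along subsequences.

Suppose that $t<T$, $w(\th)>h(\th)$, and that $\th$ maximizes $w-\f-Z$ on $\L_\th(r)$. Adding $(s-t)^2$ to $\f$ makes the maximum strict. Apply Lemma \ref{lem-order} to $w_n-\f-Z$ on $\L_{\th_n}(r)$, starting from $\th_n$, and call the resulting point $\th'_n$. These points lie in one regular set. By \eqref{half}, each of their limit points maximizes $w-\f-Z$ on $\L_\th(r)$. Hence $\th_n'\to\th$ and $w_n(\th_n')\to w(\th)$.

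For large $n$, it follows that $\th_n'$ is a right local maximum of $w_n-\f-Z$, with $t_n'<T$ and $w_n(\th_n')>h(\th'_n)$. Thus $\cL^{w_n(\th_n')}\f(\th_n')\le0$, and in the limit $\cL^{w(\th)}\f(\th)\le0$.

Finally, suppose that $t=T$ and $w(\th)>\xi(\o)$. Let $\f:=C(T-s)$ with $C>L_0(1+|w(\th)|)$. Apply Lemma \ref{lem-order} to $w_n-\f$ on $\L$, starting from $\th_n$. The resulting points $\th_n'$ lie in one regular set. By \eqref{shrink} and \eqref{half}, $\th_n'\to\th$ and $w_n(\th'_n)\to w(\th)$. For large $n$, the continuity of $\xi$ and $h$ on that set gives $t_n'<T$ and $w_n(\th'_n)>h(\th'_n)$. Then (T) gives $C\le L_0(1+|w_n(\th'_n)|)$, a contradiction.
\end{proof}

\section{Comparison}

\begin{thm}\label{thm-comp}
Let Assumption \ref{ass-R} hold. Let $u\in\ul\cU_{loc}$ be a viscosity subsolution and $v\in\ol\cU_{loc}$ a viscosity supersolution of \eqref{PPDE}, with $u(T,\cdot)\le v(T,\cdot)$. Then $u\le v$ on $\L$.

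If $u$ and $v$ are right continuous, the conclusion holds without Assumption \ref{ass-R}(iii), that is, for arbitrary obstacles.
\end{thm}
\begin{proof}
Fix $\th_0$, a gauge $N$ finite at $\th_0$, and $\d>0$. By Lemma \ref{lem-sub}, $U:=u-\d N$ is a pointwise subsolution and $V:=v+\d N$ is a pointwise supersolution. Conditions (a) and (b) of Proposition \ref{prop-partial} hold because $N$ is lsc with compact sublevel sets. Since $v\ge h$ and $u\le g$, both $u-h$ and $g-v$ are at least $U-V$. This gives (c). Hence $(u-v)(\th_0)\le2\d N(\th_0)$, and we let $\d\to0$.

For the last statement, note that $\{u>v\}\subset\{u>h\}\cap\{v<g\}$. So $u$ and $v$ remain a sub- and a supersolution when $h$ and $g$ are replaced by the right continuous obstacles $u\wedge v$ and $u\vee v$.
\end{proof}

By Remark \ref{rem-class}, Theorem \ref{thm-comp} contains \cite[Theorem 7.2]{E}. It also applies to discontinuous solutions.

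\begin{eg}
Let $d=1$, $G=\g/2$, $g\equiv\infty$, $h(\th):=\o_t^+\1_{\{\max_{s\le t}\o_s<1\}}$ and $\xi:=h(T,\cdot)$. Let $w$ be the bounded solution of the backward heat equation on $\{x<1\}$ with $w(t,1)=1$ and $w(T,x)=x^+$. Then $w\ge x^+$, and $u(\th):=w(t,\o_t)\1_{\{\max_{s\le t}\o_s<1\}}$ is a viscosity solution. It jumps from $1$ to $0$ at the barrier, but $u-h$ tends to $0$ just before the jump. So $u\in\ul\cU_{loc}\cap\ol\cU_{loc}$, and it is the only solution in this class with terminal value $\xi$.
\end{eg}

\begin{thm}\label{thm-compQ}
Let Assumption \ref{ass-Q} hold. Let $u\in\ul\cU_q$ be a viscosity subsolution and $v\in\ol\cU_q$ a viscosity supersolution of \eqref{PPDE}, with $u(T,\cdot)\le\xi\le v(T,\cdot)$. Then $u\le v$ on $\L$.
\end{thm}
\begin{proof}
Fix $\th_0$. By Lemma \ref{lem-gauge} there is a regular gauge $N$, finite at $\th_0$, such that $u$ and $-v$ are left usc on its sublevel sets. Then $u-\d N$ is left usc, because $N$ is bounded along any chain on which $u-\d N$ is bounded from below. Lemma \ref{lem-sub} and Proposition \ref{prop-stab}(i) give $(u-\d N)^*\in\ul\cD$. Similarly $(v+\d N)_*\in\ol\cD$. By \eqref{DD}, $(u-v)(\th_0)\le2\d N(\th_0)$ for all $\d>0$.
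\end{proof}

\section{Existence and the value functional}

\begin{thm}\label{thm-exist}
Under Assumption \ref{ass-Q}, equation \eqref{PPDE} has a unique viscosity solution $u\in\ul\cU_q\cap\ol\cU_q$ with $u(T,\cdot)=\xi$. It is bounded and quasi-continuous. If Assumption \ref{ass-Q}(iii) holds with the nest $K_n=\L$, then $u$ is continuous.
\end{thm}
\begin{proof}
Uniqueness follows from Theorem \ref{thm-compQ}. For existence, define $u:=\sup\ul\cD$. Throughout, $N$ denotes an arbitrary regular gauge.

Let $\bar y(t):=(1+L_0)e^{L_0(T-t)}-1$. By Lemma \ref{lem-cons}, $-\bar y-N\in\ul\cD$ and $\bar y+N\in\ol\cD$. So $|u|\le\bar y$ by \eqref{DD}. The function equal to $h(\th)$ at one point $\th$ and to $-\infty$ elsewhere belongs to $\ul\cD$. The same is true with the value $\xi(\o)$ if $t=T$. Hence $h\le u\le g$ and $u(T,\cdot)=\xi$.

\medskip\noindent{\it Step 1: $u-N\in\ul\cD$.}
Parts (iii) and (i) of Proposition \ref{prop-stab}, applied to $\{w-\d N:w\in\ul\cD\}$, give $(u-\d N)^*\in\ul\cD$. Thus
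$$u-\d N\le(u-\d N)^*\le u\qquad\mbox{for all }\d>0.$$
On each sublevel set of $N$, the function $u$ is therefore a uniform limit of usc functions. It follows that $u-N$ is usc on $\L$, so $u-N\in\ul\cD$.

\medskip\noindent{\it Step 2: Gluing.}
Let $\psi=\f-Z$ with $\f$ smooth and $Z\in\cZ$. Let $K:=\{N\le n_0\}$ with $n_0\ge2\sup(\psi-u)^+$. For $\th'\in\L$ and $t_1\in[t',T]$, put $E:=\L_{\th'}\cap\{s\le t_1\}$. Assume that, for some $\eta>0$,
\begin{equation}\label{glue}
\psi\le g\ \mbox{ and }\ \cL^\psi\f\le0\ \mbox{ on }E\cap K,\qquad\psi+\eta\le u+N\ \mbox{ on }E\cap K\cap\{s=t_1\}.
\end{equation}
We claim that $\psi(\th')\le(u+N)(\th')$.

Take $\d\in(0,\frac12]$ with $\d n_0\le\eta$. Let $w:=(u-\d N)\vee(\psi-N)$ on the closed set $E$, and $w:=u-\d N$ elsewhere. Then $w$ is usc, with regular superlevel sets. A point at which $w>u-\d N$ lies in $E\cap K$ and has time less than $t_1$. At such a point $w\le g$. Also $w\ge\psi-N$ on a right neighborhood, with equality at the point, so (T) holds there by Lemma \ref{lem-cons}. At all other points, $w$ inherits the required properties from its minorant $u-\d N$. Hence $w\in\ul\cD$. So $w\le u$, which proves the claim.

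\medskip\noindent{\it Step 3: $V:=(u+N)_*\in\ol\cD$.}
The sublevel sets of $V$ are regular, and $V\ge h$ because $h$ is continuous on regular sets. Let $V(\th)<\infty$, and choose $\th_n\to\th$ with $(u+N)(\th_n)\to V(\th)$.

Suppose that the supersolution inequality fails at $\th$. Then $t<T$, $V(\th)<g(\th)$, and there are $\f$ and $Z$ such that $\cL^{V(\th)}\f(\th)<0$ and $V-\f+Z$ has a right local minimum at $\th$, equal to zero. Subtracting $(s-t)^2$ from $\f$ makes the minimum strict. Put $\psi:=\f-Z+\eta$, and fix $n_0\ge N(\th)$ which is admissible in Step 2 for all $\eta\le1$.

Let $E_n:=\L_{\th_n}\cap\{s\le t+\rho\}$. By \eqref{shrink}, the set $E_n\cap K$ is arbitrarily close to $\th$ when $\rho$ is small and $n$ is large. So we can fix a small $\rho>0$ such that the first part of \eqref{glue} holds for all small $\eta$ and large $n$, and such that $V-\f+Z>0$ on the compact set $\L_\th\cap K\cap\{s=t+\rho\}$. Take $\eta$ so small that $V-\f+Z\ge3\eta$ on this set. By compactness and lower semicontinuity, $V-\f+Z\ge2\eta$ on $E_n\cap K\cap\{s=t+\rho\}$ for large $n$. This gives the second part of \eqref{glue}. Step 2 yields $\psi(\th_n)\le(u+N)(\th_n)$, and in the limit $V(\th)+\eta\le V(\th)$. This is a contradiction.

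Now let $t=T$ and $\eta\in(0,1]$. Take $t_1:=T$ and $\psi:=\xi(\o)-2\eta-C(T-s)$ with $C>L_0(3+L_0)$. The sets $\L_{\th_n}\cap K$ shrink to $\th$, so \eqref{glue} holds for large $n$. Step 2 gives $V(\th)\ge\xi(\o)-2\eta$. Hence $V(T,\cdot)\ge\xi$.

\medskip\noindent{\it Step 4: Regularity.}
By \eqref{DD}, $u\le(u+\d N)_*\le u+\d N$ for all $\d>0$. So $u$ is also lsc, hence continuous, on the sublevel sets of $N$. In particular $u+N\in\ol\cD$. By Lemma \ref{lem-gauge}(ii), $u$ is quasi-continuous, so it is measurable and belongs to $\ul\cU_q\cap\ol\cU_q$. If the data are continuous, every gauge is regular. Lemma \ref{lem-gauge}(i) then shows that $u$ is continuous on every compact set, hence on $\L$.

\medskip\noindent{\it Step 5: Viscosity property.}
We prove the subsolution property, the other being symmetric. Let $t_0<T$, $u(\th_0)>h(\th_0)$ and $\f\in\ul\cA u(\th_0)$. Consider a smooth function with the same value and space derivatives at $\th_0$, and a slightly larger time derivative. By It\^o's formula it also belongs to $\ul\cA u(\th_0)$. So we may assume that $\f$ is smooth.

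Let $\ch_r$ be the associated hitting time, let $N(\th_0)<\infty$, and let $M\ge\sup|u-\f|$. Put $O:=\{\th\in\L_{\th_0}:d_\infty(\th_0,\th)<r\}$, and define
$$f:=(u+\d N-\f)\wedge M\ \mbox{ on }O,\qquad f:=-M\ \mbox{ on }\L_{\th_0}\setminus O,\qquad f:=M\ \mbox{ elsewhere}.$$
This function is bounded and lsc. For every $\t$ we have $f^{\th_0}_\t\le(u-\f)^{\th_0}_{\t\wedge\ch_r}+\d N^{\th_0}_\t$. Therefore $\cS[f](\th_0)\le\d N(\th_0)$.

Let $f_m\uparrow f$ be bounded and Lipschitz. The compact sets $\L_{\th_0}(r/2)\cap\{u-\d N-\f-f_m\ge\d\}$ decrease to the empty set, so one of them is empty. For that $m$, the function $Z:=\cS[f_m]\in\cZ$ satisfies
$$u-\d N-\f-Z\le\d\ \mbox{ on }\L_{\th_0}(r/2),\qquad Z(\th_0)\le\d N(\th_0).$$
Let $\th_\d$ maximize $u-2\d N-\f-Z-(s-t_0)^2$ on $\L_{\th_0}(r/2)$. Comparing with the value at $\th_0$ gives
$$\d N(\th_\d)+(t_\d-t_0)^2\le\d\big(1+3N(\th_0)\big).$$
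So $\th_\d$ stays in one sublevel set of $N$, and $\th_\d\to\th_0$ as $\d\to0$ by \eqref{shrink}. On that set $u$, $h$ and $G$ are continuous. For small $\d$, property (T) of $u-2\d N$ applies at $\th_\d$. Letting $\d\to0$ gives $\cL^{u(\th_0)}\f(\th_0)\le0$.
\end{proof}

We now return to the setting of \cite{E}. There is a single $l$, $b=0$, $g\equiv\infty$, and $\si$ is symmetric with $\inf_k\si(\th,k)>0$. The coefficients are measurable in $k$. For a progressively measurable control $k$ on Wiener space, let $X$ solve
$$dX_s=\si(s,\o\otimes_tX,k_s)\,dB^t_s,\qquad X_t=0.$$
Let $Y^{\th,k}$ solve the reflected BSDE whose terminal value, driver and obstacle are $\xi$, $F(\cdot,k_s)$ and $h$, evaluated along $\o\otimes_tX$. The value functional is $u^0(\th):=\sup_kY^{\th,k}_t$. The law of $X$ belongs to $\cP^t$. Thus a quasi-continuous obstacle is almost surely continuous along $\o\otimes_tX$, and $Y^{\th,k}$ is well defined by \cite{EKKPQ}.

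\begin{cor}\label{cor-value}
In this setting, let Assumption \ref{ass-Q} hold, and let $F$ be uniformly continuous in $\th$, uniformly in its other arguments. Then $u^0$ is the solution $u$ of Theorem \ref{thm-exist}.
\end{cor}
\begin{proof}
If $h$ and $\xi$ are uniformly continuous, then $u^0$ is a bounded, uniformly continuous viscosity solution for $c=0$ and large $L$, by \cite[Proposition 3.1 and Theorem 4.8]{E}. The function $u$ is a continuous solution in the same sense. So $u=u^0$ by Theorem \ref{thm-comp}.

In general, fix $\th$ and a regular gauge $N$ finite at $\th$. Choose uniformly continuous $h_n$ and $\xi_n$, bounded by $L_0$, which agree with $h$ and $\xi$ on the compact set $\{N\le n\}$. Replacing $\xi_n$ by $\xi_n\vee h_n(T,\cdot)$ makes them compatible. Let $u_n=u^0_n$ be the corresponding solution, and put $N_n:=2L_0N/n$.

We have $|h-h_n|\le N_n$ and $|\xi-\xi_n|\le N_n$. By Lemma \ref{lem-sub}, $u-N_n$ and $u+N_n$ belong to the sets $\ul\cD$ and $\ol\cD$ of the data $(h_n,\xi_n)$. Hence $|u-u_n|(\th)\le N_n(\th)\to0$.

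Along $\o\otimes_tX$, the two sets of data differ with probability at most $N(\th)/n$, uniformly in $k$. The stability estimate for reflected BSDEs \cite[Proposition 3.6]{EKKPQ} bounds the squared difference of the initial values by
$$C\,\dbE\big[|\xi-\xi_n|^2\big]+C\,\dbE\big[\sup_s|h_s-h_{n,s}|^2\big]^{1/2}.$$
So $u^0_n(\th)\to u^0(\th)$.
\end{proof}

\appendix
\section{Appendix A: Uniformity in the controls is needed}

In both appendices $d=1$, $c=0$, $g\equiv\infty$, and $\dbP^{(a)}$ is the law of $\sqrt a$ times a Brownian motion.

\begin{thm}\label{thm-A}
Let $T=1$, $k\in[1,2)$, $\si(k)=\sqrt k$, $b=0$, $h\equiv-1$ and $\xi=0$. There is a driver $F(\th,k)\in[-1,0]$ with the following properties.

(i) Each $F(\cdot,k)$ and each $G(\cdot,\g)$ is uniformly continuous on $\L$.

(ii) There are a viscosity subsolution $u$ and a viscosity supersolution $v$, both bounded, uniformly continuous and zero at time $1$, such that $u(0,0)>v(0,0)$.

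\noindent In particular, \cite[Theorem 7.2]{E} fails under \cite[Assumption 2.10]{E} alone.
\end{thm}

We first build a Lipschitz function which detects a recent deficit of volatility. Let $\mathcal Q^t$ be the set of martingale laws on $\O^t$ with $d\langle B^t\rangle_s=a_s\,ds$ and $1\le a_s\le2$.

\begin{lem}\label{lem-detect}
For each $\d>0$ there is a Lipschitz function $f:\L\to[0,1]$ such that, for all $\th$,
$$U_f(\th):=\dbE^{\dbP^{(2)}}\Big[\int_t^1f^\th_s\,ds\Big]\le\d,\qquad
V_f(\th):=\sup_{\dbP\in\mathcal Q^t}\dbE^\dbP\Big[\int_t^1(2-a_s)(1-f^\th_s)\,ds\Big]\le\d .$$
\end{lem}
\begin{proof}
Let $\eta:=(\d\wedge1)/14$. For a uniform grid $(s_i)$ of $[0,1]$, put
$$q(\th):=2t-\sum_i\big(|\o_{s_{i+1}\wedge t}-\o_{s_i\wedge t}|^2\wedge1\big),\qquad Y(\th):=q(\th)-\frac1\eta\int_{t-\eta}^tq(s\vee0,\o)\,ds .$$
These functions are bounded and Lipschitz for $d_\infty$. Set $f:=1\wedge(\eta^{-2}Y-1)^+$.

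Choose the grid so fine that, for all $\th$ and $\dbP\in\mathcal Q^t$, the event
$$E:=\Big\{\sup_{t\le s\le1}\Big|q^\th_s-q(\th)-\int_t^s(2-a_r)\,dr\Big|\le\eta^2/2\Big\}$$
has probability at least $1-\eta$. This is possible by It\^o's formula and Doob's inequality. The choice is uniform in $\th$, because the term of the sum whose interval contains $t$ varies by at most twice the oscillation of $B^t$ on that interval.

On $E$, for $s\ge t+\eta$, the value $Y^\th_s$ is within $\eta^2$ of
$$\frac1\eta\int_{s-\eta}^s\int_{s'}^s(2-a_r)\,dr\,ds'\ \ge\ \frac12\int_{s-\eta/2}^s(2-a_r)\,dr .$$
Under $\dbP^{(2)}$ the double integral vanishes, so $f^\th_s=0$. Hence $U_f\le2\eta$.

Under a general $\dbP$, on $E$ and for $s\ge t+\eta$, the inequality $f_s^\th<1$ implies $\int_{s-\eta/2}^s(2-a_r)\,dr\le6\eta^2$. Cover $[t+\eta,1]$ by at most $2/\eta$ subintervals of length at most $\eta/2$. In each of them, apply this bound at the supremum of the times where $f^\th<1$. The integral of $(2-a)(1-f^\th)$ over each subinterval is then at most $6\eta^2$. Adding the contributions of $[t,t+\eta]$ and of the complement of $E$ gives $V_f\le14\eta$.
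\end{proof}

Since $f$ is Lipschitz, $U_f$ and $V_f$ are Lipschitz in $\o$. The usual dynamic programming argument (as in \cite[Lemmas 4.1 and 4.2]{ETZ0}) then shows that they are uniformly continuous on $\L$. It also shows that, from every starting point, $U_f+\int f\,ds$ is a $\dbP^{(2)}$-martingale and $V_f+\int(2-k)(1-f)\,ds$ is a $\dbP^{(k)}$-supermartingale.

\begin{proof}[Proof of Theorem \ref{thm-A}]
For $n\ge1$, let $f_n$ be given by Lemma \ref{lem-detect} with $\d=4^{-n}/64$. Define
$$\zeta:=\sum_{n\ge1}2^{-n}(2f_n-1)^+,\qquad R:=\frac{1-\zeta}\zeta\in[0,\infty],\qquad F(\th,k):=-\big(1-(2-k)R(\th)\big)^+ .$$
The function $\zeta:\L\to[0,1]$ is uniformly continuous. The generator $G=\sup_k[k\g/2+F(\cdot,k)]$ equals
$$\max\Big\{\frac\g2-1+R,\ \g-1\Big\}\ \mbox{ if }R\le1,\qquad\max\Big\{\frac\g2,\ \Big(1-\frac1{2R}\Big)\g,\ \g-1\Big\}\ \mbox{ if }1\le R\le\infty .$$
For fixed $k$ and $\g$, both $F$ and $G$ are continuous functions of $\zeta\in[0,1]$. This proves (i).

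We claim that
\begin{equation}\label{two}
G(\cdot,\g)\ge\g-2\sup_nf_n,\qquad R\le\sum_{n\ge1}2^{n+4}(1-f_n).
\end{equation}
If $\zeta=0$, then $G\ge\g$. If $\zeta>0$, then $G\ge\g-1$ and some $f_n$ exceeds $\frac12$. This gives the first inequality. For the second there are three cases. If $\zeta>\frac14$, then $R\le4(1-\zeta)\le4\sum(1-f_n)$. If $2^{-n-2}<\zeta\le2^{-n-1}$ with $n\ge1$, then $1-f_n\ge\frac14$ and $R\le2^{n+2}$. If $\zeta=0$, the series diverges.

Now put
$$u:=-2\sum_{n\ge1}U_{f_n},\qquad v:=t-1+\sum_{n\ge1}2^{n+4}V_{f_n}.$$
The series converge uniformly. Both functions vanish at time $1$, $v\ge h$, and
$$u(0,0)\ge-\tfrac14>-\tfrac34\ge v(0,0).$$

Let $\f\in\ul\cA u(\th)$. Use the tangency under $\dbP^{(2)}$ up to $\ch_r$, divide by the expectation of $\ch_r-t$, and let $r\to0$. This gives $\pa_t\f+\pa_{\o\o}\f\ge2f_n(\th)$ for every $n$. By \eqref{two}, $u$ is a subsolution.

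Let $\f\in\ol\cA v(\th)$. The same argument under $\dbP^{(k)}$ gives, for every $m$,
$$\pa_t\f+\tfrac k2\pa_{\o\o}\f\le1-(2-k)\sum_{n\le m}2^{n+4}(1-f_n(\th)).$$
Let $m\to\infty$. By \eqref{two}, the left side is at most $1-(2-k)R(\th)\le-F(\th,k)$. As $k$ is arbitrary, $v$ is a supersolution.
\end{proof}

\section{Appendix B: Quasi-continuity is needed}

The second example uses the density of the quadratic variation, whose lack of regularity is known in the theory of $G$-expectations \cite{S}. Let $T=2$, $G=\g/2$, $\xi=0$ and $L_0=2$. Let $Q^n(\th)$ be the sum of the squared increments of $\o_{\cdot\wedge t}$ along the $n$th dyadic grid. For a continuous $f:[0,\infty]\to[-1,1]$, define
$$\hat a(\th):=\limsup_m\ m\limsup_n\big[Q^n(\th)-Q^n((t-\tfrac1m)^+,\o)\big],\qquad w(\th):=\int_0^tf(\hat a(s,\o))\,ds,$$
$$h(\th):=w(\th)+t\ \mbox{ for }t\le1,\qquad h(\th):=(2-t)\big(w(1,\o)+1\big)\ \mbox{ for }t\ge1 .$$
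The obstacle $h$ is bounded and Borel. It is Lipschitz in time along all paths with one constant, hence right continuous.

\begin{thm}\label{thm-B}
If $f$ is affine on $[0,2L]$, then $h$ is quasi-continuous, and \eqref{PPDE} has a unique solution in $\ul\cU_q\cap\ol\cU_q$ with terminal value $0$. Otherwise it has a continuum of bounded Borel solutions with terminal value $0$, all Lipschitz in time along every path.

If $f$ is concave (respectively convex) on $[0,2L]$, then at every point there is a nest on whose members $h$ is usc (respectively lsc).
\end{thm}
\begin{proof}
Fix $\th$. By Example \ref{eg-qc}(i), there is a nest at $\th$ on whose members $Q^n-Q^n(\th)$ converges uniformly, along the whole path after $\th$, to a continuous function $Q$. We may require in addition that $s\mapsto Q_s$ has slopes in $[0,2L]$, since this condition is closed and holds almost surely under every $\dbP\in\cP^t$. On this nest,
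$$w-w(\th)=\int_t^\cdot f(\dot Q_s)\,ds.$$
Under uniform convergence with slopes in $[0,2L]$, this integral is continuous for affine $f$, usc for concave $f$ and lsc for convex $f$. This proves the statements about $h$. In the affine case, Theorem \ref{thm-exist} applies.

Let $f_-$ and $f_+$ be the values at $1$ of the convex and concave envelopes of $f$ on $[0,2L]$. As $1$ is an interior point, $f_-<f_+$ unless $f$ is affine on this interval. For $\nu\in[f_-,f_+]\subset[-1,1]$, put
$$u^\nu:=w+1+\nu(1-t)\ \mbox{ for }t\le1,\qquad u^\nu:=h\ \mbox{ for }t\ge1 .$$
Then $u^\nu\ge h$ and $u^\nu(2,\cdot)=0$.

For $t\ge1$, the subsolution condition is void. The supersolution condition follows by testing under $\dbP^{(1)}$, because $u^\nu$ is nonincreasing along paths after time $1$.

Let $t<1$ and $\f\in\ul\cA u^\nu(\th)$. Under $\dbP^{(a)}$, the function $u^\nu$ has time derivative $f(a)-\nu$ until time $1$. Hence, at $\th$,
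$$f(a)-\nu\le\pa_t\f+\tfrac a2\pa_{\o\o}\f\qquad\mbox{for all }a\in[0,2L].$$
The right side is affine in $a$, so $\pa_t\f+\frac12\pa_{\o\o}\f\ge f_+-\nu\ge0$. In the same way, every $\f\in\ol\cA u^\nu(\th)$ satisfies $\pa_t\f+\frac12\pa_{\o\o}\f\le f_--\nu\le0$. Thus each $u^\nu$ is a viscosity solution.
\end{proof}

\begin{rem}
These data satisfy Assumption \ref{ass-R}, and the functions $u^\nu$ are right continuous. So the example also shows that the semicontinuity on right neighborhoods cannot be dropped from Theorem \ref{thm-comp}.
\end{rem}

\end{document}
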